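\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{remark}
\newtheorem{exmp}{Example}[section]
\numberwithin{equation}{section}
\newcommand\CC{\mathbb C}
\newcommand\QQ{\mathbb Q}
\newcommand\PP{\mathbb P}
\newcommand\mo{\mathcal O}
\newcommand\mm{\mathfrak m}
\newcommand\cP{\mathcal P}
\newcommand\cI{\mathcal I}
\newcommand\cJ{\mathcal J}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cG{\mathcal G}
\newcommand\cN{\mathcal N}
\newcommand\cT{\mathcal T}
\newcommand\tY{\tilde Y}
\newcommand\OOm{\overline{\Omega}}
\newcommand\IC{\operatorname{IC}}
\newcommand\DR{\operatorname{DR}}
\newcommand\pr{\operatorname{pr}}
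\newcommand\rk{\operatorname{rank}}
\newcommand\sing{\operatorname{sing}}
\newcommand\reg{\operatorname{reg}}
\newcommand\prim{\mathrm{prim}}
\newcommand\sat{\mathrm{sat}}

\begin{document}
\title{Defect and Hodge numbers for arbitrary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define defects for an arbitrary subvariety of a weighted projective space and use them to compute the Hodge numbers of its intersection cohomology. This gives formulae of Clemens type for every resolution of every projective threefold, with no assumption on singularities or codimension and no vanishing hypothesis. For hypersurfaces in fourfolds we extend the formulae of Rams from A-D-E points to all isolated singularities, and we find the term that appears when Bott vanishing fails.
\end{abstract}
\maketitle

\section{Introduction}

Let $Y$ be a double cover of $\PP_3$ branched along a degree-$d$ surface with $\mu$ nodes, and let $\tY$ be its blow-up in the nodes. Clemens \cite{Cl} proved that
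$$h^{1,1}(\tY)=1+\mu+\delta ,$$
where the defect $\delta$ counts the linear relations among the conditions that the nodes impose on forms of degree $3d/2-4$. Werner \cite{We} treated nodal hypersurfaces in $\PP_4$, and Cynk \cite{C1} nodal ample hypersurfaces in smooth fourfolds with Bott-type vanishing. Rams \cite[Thm~4.1]{Ra} computed $h^{1,1}$ and $h^{1,2}$ of the big resolution of a hypersurface $Y\subset\reg(X)$ with A-D-E singularities from a defect of the system $|K_X+2Y|$. In his theorem $X$ is a projective normal Cohen--Macaulay fourfold whose Zariski sheaf of $1$-forms $\OOm^1_X$ and structure sheaf satisfy
\begin{description}
\item[{[A1]}] $H^i(\mo_X(-Y))=0$ for $i\le3$ and $H^i(\mo_X(-2Y))=0$ for $i\le2$,
\item[{[A2]}] $H^2(\OOm^1_X)=0$,
\item[{[A3]}] $H^i(\OOm^1_X(-Y))=0$ for $i=1,2,3$.
\end{description}

These hypotheses have since been relaxed in several directions. Cynk and Rams \cite{CR} kept the A-D-E singularities and needed fewer vanishings and weaker conditions on $X$. Cynk dealt with ordinary triple points in $\PP_4$ \cite{C3}, and with nodal complete intersections whose partial intersections are smooth \cite{C2}. Extending Dimca's method \cite{Di}, Hulek and Kloosterman \cite{HK} computed the cohomology of hypersurfaces in weighted projective four-space with weighted homogeneous points and curves of transversal A-D-E type. Jung and Saito \cite{JS} describe the defect of a hypersurface in projective space with isolated singularities through Milnor fibre cohomology, and through the pole order spectral sequence if the singularities are weighted homogeneous.

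Here we remove the hypotheses altogether. Let $Y\subset\PP(w_0,\dots,w_N)$ be any subvariety. It may be non-normal, and it may meet the singular locus of the ambient space. We consider coherent sheaves $\cP_0\subset\cP_1\subset\cdots$, where $\cP_p$ is the subsheaf of the dualising sheaf of the $p$-th infinitesimal neighbourhood of $Y$ cut out by certain local conditions along the singularities. For a hypersurface with A-D-E points in a smooth ambient space, the sections of $\cP_1$ are given by the members of $|K_X+2Y|$ that satisfy the conditions of \cite{Ra}.

For a resolution $\pi:\tY\to Y$ let $\mu_\pi$ be the number of prime divisors $E\subset\tY$ with $\dim\pi(E)\le\dim Y-2$. If $Y$ is a threefold and $\pi(E)$ is a curve, let $B_E$ be the smooth projective curve whose function field is the algebraic closure of $\CC(\pi(E))$ in $\CC(E)$. We put
\begin{equation}\label{gamma}
\gamma_\pi:=\sum_{\dim\pi(E)=1}g(B_E)+\frac12\sum_{y\in Y}b_3(\pi^{-1}(y)).
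\end{equation}
We show (Thm~\ref{main}) that for \emph{every resolution of every projective threefold}
\begin{align*}
h^{1,1}(\tY)&=1+\mu_\pi+h^1(\cP_1)-h^1(\cP_0),\\
h^{1,2}(\tY)&=h^0(\cP_1)-\sum_{i=0}^Nh^0(\cP_0(w_i))+h^2(\cP_0)+\gamma_\pi .
\end{align*}
In any dimension the sheaves $\cP_p$ give all Hodge numbers of the intersection cohomology of $Y$ (Thm~\ref{ih}). Hence they give those of any small resolution, those of any resolution of isolated singularities, and $h^{1,1}$ of any resolution. For non-isolated singularities in dimension at least four, the remaining terms that depend on $\pi$ are expressed only through Hodge--Deligne numbers over the singular locus.

In Sect.~\ref{sec:four} we return to a hypersurface in a fourfold and to the single system $|K_X+2Y|$. We prove a formula without vanishing hypotheses, valid whenever $Y$ has rational singularities away from a finite set (Thm~\ref{four}). Under [A1]--[A3] it extends the theorem of Rams to all isolated singularities (Cor.~\ref{isolated}). For ample $Y$ it shows exactly when the classical formula holds (Cor.~\ref{ample}). Sect.~\ref{sec:ex} contains examples, including one where that formula fails.

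The local conditions come from Saito's Hodge filtration. For hypersurfaces they are Olano's weighted Hodge ideals \cite{Ol}, which refine the Hodge ideals of Musta\c t\u a and Popa \cite{MP}. For isolated singularities in projective space Olano showed that they are independent in all degrees above the one that matters here. The use of such ideals for the middle cohomology goes back to \cite{Gr} and \cite{DSW}. Our Lemma~\ref{derham} is close to a theorem of Chen, Dirks and Olano on weighted Koszul complexes \cite[Thm~A]{CDO}, which is applied to intersection complexes of cones in \cite[App.~B]{Li}. We prove the lemma directly. We also obtain a closed formula for the conditions at every quasi-homogeneous rational threefold hypersurface singularity, isolated or not (Prop.~\ref{local}).

\medskip\noindent
\emph{Notations and conventions:} We work over $\CC$. Varieties are irreducible. A resolution of a projective variety is a birational morphism from a smooth projective variety. We write $Ih^{a,b}$ for the Hodge numbers of the intersection cohomology $IH^*$. All $D$-modules are right modules. Sheaves and numbers with a negative index are zero.

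\section{Technical preliminaries}\label{sec:prelim}

Let $W$ be a reduced closed subscheme of pure dimension $m$ in a smooth variety $X$. We use the following results of Saito \cite{S1}, \cite{S2} (see also \cite{KS}).

\begin{description}
\item[(S1)] The intersection complex $\IC_W$ underlies a pure Hodge module. Its $D_X$-module $M$ is the minimal extension of the direct image of $\omega_{\reg(W)}$ and carries a good filtration $F$. We index $F$ so that $F_{-1}M=0$ and $F_0M=\pi_*\omega_{\tilde W}$ for a resolution $\pi$. The pair $(M,F)$ is compatible with local analytic isomorphisms, smooth pull-backs and closed embeddings.
\item[(S2)] If $W$ is projective, then $IH^k(W)$ is pure of weight $k$ and satisfies Poincar\'e duality and the hard Lefschetz theorem. The $j$-th hypercohomology of $\operatorname{gr}^F_p\DR(M)$ is $IH^{m-p,p+j}(W)$, where $F_p\DR(M)$ has the term $F_{p-i}M\otimes\bigwedge^iT_X$ in degree $-i$.
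\item[(S3)] Let $T$ be smooth of pure dimension $m$ and let $\rho:T\to W$ be projective, surjective and generically finite. The filtered direct image of $\omega_T$ on $X$ is strict. The complex $\rho_*\QQ_T[m]$ is a direct sum of shifted pure Hodge modules with strict supports, and $\IC_W$ is one of the summands. This holds in the derived category of mixed Hodge modules, hence compatibly for the underlying filtered and constructible complexes.
\end{description}

Let $S=\CC[x_0,\dots,x_N]$, where $x_i$ has weight $w_i\ge1$. We put $\mm=(x_0,\dots,x_N)$, $A=\operatorname{Spec}S$ and $\PP=\operatorname{Proj}S$. For $\Lambda\subset\{0,\dots,N\}$ let $w_\Lambda=\sum_{i\in\Lambda}w_i$, and let $|w|$ be the sum of all weights.

In this section $Y\subset\PP$ is a reduced closed subscheme of pure dimension $n\ge0$, and $C\subset A$ is its affine cone. We write $IH^k_\prim(Y)$, where $k\le n$, for the primitive part with respect to the Lefschetz operator $L$. We write $IH^k_0(C)$ for the intersection cohomology with support in the vertex.

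\begin{lem}\label{cone}
As Hodge structures, $IH^k(C)\cong IH^k_\prim(Y)$ for $k\le n$, and
$$IH^{n+q+2}_0(C)\cong IH^{n-q}_\prim(Y)(-q-1)\quad\text{for }0\le q\le n.$$
All other groups $IH^k(C)$ and $IH^k_0(C)$ vanish.
\end{lem}
\begin{proof}
Let $C^*=C\setminus\{0\}$. The $\CC^*$-action contracts $C$, so $IH^*(C)$ is the stalk cohomology at the vertex. Thus $IH^k(C)$ equals $IH^k(C^*)$ for $k\le n$ and vanishes for $k>n$. Consequently $IH_0^k(C)$ vanishes for $k\le n+1$ and equals $IH^{k-1}(C^*)$ for $k\ge n+2$.

Let $r$ be a common multiple of the weights. The $r$-th roots of unity lie in the connected group $\CC^*$, so they act trivially on $IH^*(C^*)$. The quotient of $C^*$ by them is the $\CC^*$-bundle of the ample line bundle $\mo_Y(r)$. We get the Gysin sequence
$$IH^{k-2}(Y)(-1)\xrightarrow{L}IH^k(Y)\to IH^k(C^*)\to IH^{k-1}(Y)(-1)\xrightarrow{L}IH^{k+1}(Y),$$
and the hard Lefschetz theorem completes the proof.
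\end{proof}

From now on $(M,F)$ is the filtered $D_A$-module of $\IC_C$, identified with its global sections. Put $\theta=\sum w_ix_i\partial_i$ and $M_k=\{u\in M:u\theta=-ku\}$. The complex $F_p\DR(M)$ is a Koszul complex for the operators $\partial_i$. The weight-$k$ part of its term in degree $-j$ is
\begin{equation}\label{terms}
\bigoplus_{\#\Lambda=j}(F_{p-j}M)_{k+w_\Lambda}.
\end{equation}
We compute $R\Gamma_\mm$ by the \v Cech complex of localisations at the $x_i$, on which the $\partial_i$ still act.

\begin{lem}\label{derham}
The spaces $M_k$, $k\in\mathbb Z$, make each $F_pM$ a graded $S$-module. Moreover, compatibly with the inclusions $F_p\subset F_{p+1}$:

\noindent a) $H^j(F_p\DR(M))_k$ vanishes for $k<0$ and is $F^{n+1-p}IH^{n+1+j}(C)$ for $k=0$;

\noindent b) $H^j(R\Gamma_\mm F_p\DR(M))_k$ vanishes for $k>0$ and is $F^{n+1-p}IH_0^{n+1+j}(C)$ for $k=0$.
\end{lem}
\begin{proof}
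We prove the analogous claims for a line bundle that covers $C$, and then pass to a direct summand.

\emph{Step 1.} The preimage of $C$ under the finite flat map $(y_i)\mapsto(y_i^{w_i})$ is the ordinary cone over a subset of $\PP_N$ of pure dimension $n$. Let $Z$ be the disjoint union of resolutions of the components of this subset, and let $T$ be the total space of the pull-back of $\mo(-1)$ to $Z$. The induced map $\rho:T\to C$ is projective, surjective, generically finite and $\CC^*$-equivariant. The set $\rho^{-1}(0)$ is the zero section $Z$.

The filtered direct image of $\omega_T$ is computed by the complex with terms $\Omega^j_T\otimes_SD_A$ in degrees $j-n-1$, the differential
$$d(\alpha\otimes P)=d\alpha\otimes P+\sum_i\rho^*dx_i\wedge\alpha\otimes\partial_iP,$$
and the filtration $F_p=\Omega_T^j\otimes F_{p+j-n-1}D_A$. Let $K$ be its \v Cech complex for the preimage of a finite affine covering of $Z$. This is a complex of filtered $D_A$-modules, graded by weight.

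Let $\iota$ be the contraction with the Euler field of $T$. On elements of weight $k$ the operator $d\iota+\iota d$ is $k$ plus the right multiplication by $\theta$. Hence $\theta$ acts on $H^*(K)_k$ as $-k$. By (S3), $M$ is a filtered direct summand of $H^0(K)$. Since $D_A$-linear maps preserve the eigenspaces of $\theta$, the first claim follows.

\emph{Step 2.} The Spencer resolution of $S$ gives quasi-isomorphisms
$$F_p\DR(K)\simeq R\Gamma(T,\Omega_T^{\ge n+1-p})[n+1],\qquad
R\Gamma_\mm F_p\DR(K)\simeq R\Gamma_Z(T,\Omega_T^{\ge n+1-p})[n+1].$$
Locally over $Z$ we have $\Omega^j_T=\Omega_Z^j[t]\oplus\Omega^{j-1}_Z[t]\,dt$, where the fibre coordinate $t$ has weight $1$. So $\Omega^j_T$ has only weights $\ge0$, and its weight-zero part is $\Omega_Z^j$. Its only local cohomology sheaf along $Z$ is $\mathcal H^1_Z(\Omega^j_T)=\Omega_T^j[1/t]/\Omega_T^j$. This sheaf has only weights $\le0$, and the residue identifies its weight-zero part with $\Omega_Z^{j-1}$.

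Therefore the first complex is acyclic in negative weights, and the second in positive weights. By Hodge theory on $Z$, their $j$-th cohomology groups in weight zero are
$$F^{n+1-p}H^{n+1+j}(Z)=F^{n+1-p}H^{n+1+j}(T),\qquad F^{n-p}H^{n-1+j}(Z)=F^{n+1-p}H_Z^{n+1+j}(T).$$
By Cartan's formula the unfiltered complexes are acyclic in every non-zero weight.

\emph{Step 3.} By (S3) there are morphisms $a:M\to K$ and $b:K\to M$ in the filtered derived category with $ba=\mathrm{id}$. We may take them homogeneous. Indeed, by strictness the Rees complex of $K$ has finitely generated cohomology. So we can replace the Rees objects of $M$ and $K$ by bounded above complexes of finitely generated free modules over the Rees algebra of $D_A$, graded also by weight. Then $a$ and $b$ are chain maps, and so are their weight-zero components $a_0$ and $b_0$. By Step~1 the maps $H^0(a)$ and $H^0(b)$ preserve weights. They therefore equal $H^0(a_0)$ and $H^0(b_0)$, and $b_0a_0$ is the identity in the derived category.

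Thus the complexes in a) and b) are graded direct summands of those in Step~2, compatibly for all $p$. This gives the vanishings. It also shows that in weight zero their cohomology is the subspace of $IH^{n+1+j}(C)$, resp.\ $IH_0^{n+1+j}(C)$, that $a_0$ maps into $F^{n+1-p}$. Unfiltered de Rham cohomology is concentrated in weight zero, so $a_0$ and $a$ induce the same maps on it. Finally, $a$ induces injections of mixed Hodge structures $IH^*(C)\to H^*(T)$ and $IH_0^*(C)\to H_Z^*(T)$, and these are strict.
\end{proof}

We can now pass from the de Rham complex to a single module.

\begin{prop}\label{key}
For every $p\ge0$:

\noindent a) $H^j_\mm(F_pM)_k=0$ for all $j$ and all $k>0$;

\noindent b) $H^{q+1}_\mm(F_pM)_0\cong F^{n-q-p}IH^{n-q}_\prim(Y)$ for $q\ge0$, compatibly with $F_p\subset F_{p+1}$;

\noindent c) $(F_pM)_k=\sum_i(F_{p-1}M)_{k+w_i}\,\partial_i$ for $k\le0$.
\end{prop}
\begin{proof}
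We use induction on $p$. Let $k\ge0$. For $j\ge1$ the weights $k+w_\Lambda$ in \eqref{terms} are positive. By a) for smaller indices, these terms contribute nothing to local cohomology. Hence
$$R\Gamma_\mm(F_pM)_k\simeq(R\Gamma_\mm F_p\DR(M))_k ,$$
and a), b) result from Lemma~\ref{derham}.b and Lemma~\ref{cone}. The claim c) says that $H^0(F_p\DR(M))_k=0$ for $k\le0$. This follows from Lemma~\ref{derham}.a, because $IH^{n+1}(C)=0$.
\end{proof}

\section{Defect for arbitrary singularities}\label{sec:defect}

We keep the notation of the previous section.

\begin{defn}
Let $\cP_p(k)$ be the sheaf on $\PP$ associated with the graded module $F_pM(k)$, and let $\cP_p=\cP_p(0)$. The \emph{defects} of $Y$ are the integers
$$\delta^q_p:=h^q(\PP,\cP_p),\qquad q\ge1 .$$
\end{defn}

Where $\CC^*$ acts freely, for instance everywhere if $\PP=\PP_N$, the sheaf $\cP_p$ is $F_p$ of the $D_\PP$-module of $\IC_Y$, by (S1). The next lemma describes it as a system of conditions along the singularities. Let $I$ be the ideal of $C$, let $c=N-n$, and let $\omega_S=S\,dx$, where $dx=dx_0\wedge\dots\wedge dx_N$ has weight $|w|$.

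\begin{lem}\label{incl}
$M$ is a graded submodule of $H^c_I(\omega_S)$. We have $F_pM\subset\operatorname{Ext}^c_S(S/I^{p+1},\omega_S)$, with equality away from $\sing(C)$.
\end{lem}
\begin{proof}
Away from $\sing(C)$ we have $M=H^c_I(\omega_S)$, and $F_pM$ consists of the elements killed by $I^{p+1}$. Neither module has non-zero elements supported on $\sing(C)$. So the minimal extension $M$ lies in $H^c_I(\omega_S)$, and $I^{p+1}$ kills $F_pM$ everywhere. Since $H^j_I(\omega_S)=0$ for $j<c$, the elements of $H^c_I(\omega_S)$ killed by $I^{p+1}$ form the above $\operatorname{Ext}$-module. Both gradings are given by $-\theta$.
\end{proof}

Thus $\cP_p$ lies in the dualising sheaf of the scheme $Y_p$ defined by $I^{p+1}$. If $Y\subset\PP_N$ has isolated singularities, the quotient has finite length. Then $\delta_p^1$ is $h^1(\omega_{Y_p})$ plus the number of dependent conditions imposed on $H^0(\omega_{Y_p})$.

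For a reduced hypersurface $\{f=0\}$ in a smooth variety $X$, the same argument gives ideal sheaves $\cI_p\ni f^{p+1}$ such that
\begin{equation}\label{ideals}
F_p=\cI_p\cdot f^{-p-1}\omega_X/\omega_X .
\end{equation}
These are the ideals $I_p^{W_1}$ of \cite{Ol}. The ideal $\cI_0$ is the adjoint ideal, and it is trivial exactly where the singularities are rational. For arbitrary $f$ all $\cI_p$ are given by the Kashiwara--Malgrange filtration \cite[Thm~A]{Ol}; see \cite{LP} for machine computations.

For quasi-homogeneous germs, Prop.~\ref{key} gives a recursion. The case of an isolated singularity is known, see \cite{Ol}. For an ideal $\mathfrak a\subset\CC[z]$ we denote by $\mathfrak a^\sat$ its saturation with respect to the origin, and by $\mathfrak a_{>s}$ the span of its homogeneous elements of degree $>s$.

\begin{prop}\label{local}
Let $f\in\CC[z_1,\dots,z_m]$, $m\ge2$, be reduced and quasi-homogeneous of degree $1$ for positive rational weights $v_i$ with sum $|v|$. Put $f_i=\partial f/\partial z_i$ and $J=(f_1,\dots,f_m)$, and let $I_p$ be the ideals \eqref{ideals}.

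\noindent a) $I_p=(I_p^\sat)_{>p+1-|v|}+\operatorname{span}\{p\,af_i-f\,\partial a/\partial z_i\ :\ a\in I_{p-1},\ 1\le i\le m\}$, where the span is omitted for $p=0$.

\noindent b) If $m=4$ and the singularities of $\{f=0\}$ are rational, then
$$I_1=J+(J^\sat)_{>2-|v|}.$$
\end{prop}
\begin{proof}
a) We rescale the weights to integers and apply Prop.~\ref{key} to $C=\{f=0\}$. The form $h\,dz/f^{p+1}$ has positive weight iff $\deg h>p+1-|v|$. In positive weights, Prop.~\ref{key}.a for $j=1$ says that each section of $F_pM$ on the complement of the origin extends. So $I_p$ and $I_p^\sat$ agree in these degrees. In the other degrees use Prop.~\ref{key}.c and the equality
$$(a\,dz/f^p)\,\partial_i=(p\,af_i-f\,\partial a/\partial z_i)\,dz/f^{p+1}.$$

b) Rationality gives $I_0=(1)$. Then $f\in I_1$, because $F_0\subset F_1$. Since also $f\in J$, part a) yields, for any $m$,
$$I_1=J+(I_1^\sat)_{>2-|v|}.$$
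For a Du Val surface point we have $I_1^\sat=(1)$ and $|v|>1$. The socle of $\CC[z]/J$ has degree $3-2|v|<2-|v|$, so $I_1=J$.

Now let $m=4$. The Euler field does not vanish away from the origin. There the hypersurface is therefore locally the product of a line and a rational surface germ, which is smooth or Du Val. By (S1), $I_1$ and $J$ agree away from the origin, so $I_1^\sat=J^\sat$.
\end{proof}

\begin{remark}\label{ade}
For the threefold A-D-E normal forms in \cite[Sect.~3]{Ra}, the ideal $J$ lies in degrees $>2-|v|$. So $I_1$ is spanned by all monomials except the following ones:
$$\begin{array}{c|c|c|c}
\mathrm A_m&\mathrm D_m&\mathrm E_6&\mathrm E_7,\ \mathrm E_8\\\hline
z_1^j,\ j<\lceil m/2\rceil&z_2\text{ and }z_1^j,\ j<\lfloor m/2\rfloor&1,\,z_1,\,z_2&1,\,z_1,\,z_1^2,\,z_2
\end{array}$$
These are the conditions of \cite[Lemma~3.3]{Ra}, with one correction. For E$_8$ the bound $j\le3$ in the arXiv version of that lemma should read $j\le2$. The definition of the defect by blow-ups given there is not affected.
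\end{remark}

\section{Hodge numbers of resolutions}\label{sec:hodge}

Let $Y\subset\PP=\PP(w_0,\dots,w_N)$ be any variety of dimension $n\ge1$. For $a+b\le n$ we put $\pr^{a,b}=Ih^{a,b}(Y)-Ih^{a-1,b-1}(Y)$. These primitive numbers determine all $Ih^{a,b}(Y)$, by summation and duality.

\begin{thm}\label{ih}
For $q\ge1$ the maps $H^q(\cP_{p-1})\to H^q(\cP_p)$ are injective, and
\begin{align}
\pr^{p,n-p-q}&=\delta_p^q-\delta^q_{p-1},\label{low}\\
\pr^{p,n-p}&=\sum_{\Lambda\subset\{0,\dots,N\}}(-1)^{\#\Lambda}\,h^0(\cP_{p-\#\Lambda}(w_\Lambda))+\sum_{j\ge1}(-1)^j\delta^j_{p-j-1}.\label{mid}
\end{align}
\end{thm}
\begin{proof}
For $q\ge0$, Prop.~\ref{key}.b and Hodge symmetry give
$$\varepsilon_p^q:=\dim H_\mm^{q+1}(F_pM)_0=\dim F^{n-q-p}IH_\prim^{n-q}(Y)=\sum_{a\le p}\pr^{a,n-q-a}.$$
For $q\ge1$ we have $H^q(\cP_p)=H_\mm^{q+1}(F_pM)_0$. This proves the injectivity and \eqref{low}.

Since $H^0_\mm(F_pM)=0$, the sequence
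$$0\to(F_pM)_k\to H^0(\cP_p(k))\to H^1_\mm(F_pM)_k\to0$$
is exact. By Prop.~\ref{key}.a and \eqref{terms}, the Euler characteristic of $F_p\DR(M)_0$ is therefore the first sum in \eqref{mid} minus $\varepsilon_p^0$. By Lemma~\ref{derham}.a and Lemma~\ref{cone} it also equals
$$\sum_{j\ge1}(-1)^j\dim F^{n+1-p}IH_\prim^{n+1-j}(Y)=\sum_{j\ge1}(-1)^j\varepsilon^{j-1}_{p-j}=-\varepsilon^0_{p-1}-\sum_{j\ge1}(-1)^j\delta^j_{p-j-1}.$$
As $\pr^{p,n-p}=\varepsilon_p^0-\varepsilon^0_{p-1}$, we obtain \eqref{mid}.
\end{proof}

The comparison of $IH^*(Y)$ with the cohomology of a resolution is a standard use of the decomposition theorem (cf.\ \cite{dCM}). Let $e^{a,b}$ denote the alternating sum of the $(a,b)$-Hodge numbers of all cohomology groups.

\begin{lem}\label{compare}
Let $\pi:\tY\to Y$ be a resolution that is an isomorphism over the complement of a closed set $\Sigma$.

\noindent a) If $n\ge2$, then $H^2(\tY)\cong IH^2(Y)\oplus\QQ(-1)^{\mu_\pi}$.

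\noindent b) If $n=3$, then $h^{0,b}(\tY)=Ih^{0,b}(Y)$ and $h^{1,2}(\tY)=Ih^{1,2}(Y)+\gamma_\pi$.

\noindent c) We always have
$$h^{a,b}(\tY)=Ih^{a,b}(Y)+(-1)^{a+b}\big(e^{a,b}(\pi^{-1}\Sigma)-e^{a,b}(\Sigma,\IC_Y[-n])\big).$$
The last term vanishes if $\pi$ is small. It equals $h^{a,b}(H^{a+b}(\pi^{-1}\Sigma))$ if $\Sigma$ is finite and $a+b\ge n$.
\end{lem}
\begin{proof}
Normalisation does not change $IH^*(Y)$, $\mu_\pi$ or $\gamma_\pi$. So in a) and b) we may assume that $Y$ is normal and that $\Sigma$ has codimension $\ge2$. By (S3), $\pi_*\QQ[n]$ is the direct sum of $\IC_Y$ and summands supported on $\Sigma$.

a) The cosupport conditions give $IH^2_\Sigma(Y)=0$, so $IH^2(Y)$ injects into $H^2(Y\setminus\Sigma)$. The other summands restrict to zero there. Hence $IH^2(Y)$ is the image of $H^2(\tY)\to H^2(Y\setminus\Sigma)$. The kernel of this map is spanned by the classes of the $\mu_\pi$ exceptional divisors, and they are independent by the negativity lemma.

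b) Over a general point of a curve in $\Sigma$ the fibre has dimension $\le1$, and $\IC_Y$ has no stalk cohomology in degree $-1$. So the summand supported on this curve is the intersection complex of the local system $R^2\pi_*\QQ$, which has the one-dimensional components of the fibre as a basis. It is the sum of the direct images of $\QQ_{B_E}(-1)[1]$, taken over the divisors $E$ that dominate the curve.

Neither $\IC_Y$ nor these summands have stalk cohomology in degrees $\ge0$. So in degree $j\ge0$ the summand at a point $y$ is $H^{3+j}(\pi^{-1}(y))$. It vanishes for $j\ge2$, and negative degrees are given by duality. We obtain $H^1(\tY)=IH^1(Y)$ and
$$H^3(\tY)\cong IH^3(Y)\oplus\bigoplus_EH^1(B_E)(-1)\oplus\bigoplus_yH^3(\pi^{-1}(y)).$$
The last groups are pure of weight $3$. They have only the types $(1,2)$ and $(2,1)$, because the fibres have dimension $\le2$. Together with a) this proves b).

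c) The formula follows from the additivity of $e^{a,b}$ and the purity of $H^*(\tY)$ and $IH^*(Y)$. For small $\pi$ we have $\pi_*\QQ[n]=\IC_Y$. For finite $\Sigma$ the point summands are identified as in b).
\end{proof}

We arrive at our main result.

\begin{thm}\label{main}
Let $Y\subset\PP(w_0,\dots,w_N)$ be any variety of dimension $n\ge3$, and let $\pi:\tY\to Y$ be any resolution. Then
$$h^{1,1}(\tY)=1+\mu_\pi+\delta_1^{n-2}-\delta_0^{n-2}.$$
If $n=3$, then $h^{0,b}(\tY)=h^{3-b}(\cP_0)$ for all $b$, and
$$h^{1,2}(\tY)=h^0(\cP_1)-\sum_{i=0}^Nh^0(\cP_0(w_i))+\delta_0^2+\gamma_\pi .$$
In any dimension all Hodge numbers of $\tY$ are given by \eqref{low}, \eqref{mid} and Lemma~\ref{compare}.c.
\end{thm}
\begin{proof}
We have $Ih^{1,1}=1+\pr^{1,1}$ and $Ih^{0,b}=\pr^{0,b}$. For $n=3$ we also have $Ih^{1,2}=\pr^{1,2}+\pr^{0,1}$. Apply Thm~\ref{ih} and Lemma~\ref{compare}.
\end{proof}

For a hypersurface $Y=\{f=0\}\subset\PP$, let $\cI_p(k)$ be the sheaves on $\PP$ associated with the homogeneous ideals \eqref{ideals} of $f$.

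\begin{cor}\label{hyp}
Let $Y\subset\PP(w_0,\dots,w_4)$ be any irreducible hypersurface of degree $d$. Then
\begin{align*}
h^{1,1}(\tY)&=1+\mu_\pi+h^1(\cI_1(2d-|w|))-h^1(\cI_0(d-|w|)),\\
h^{1,2}(\tY)&=h^0(\cI_1(2d-|w|))-\sum_ih^0(\cI_0(d-|w|+w_i))+h^2(\cI_0(d-|w|))+\gamma_\pi .
\end{align*}
\end{cor}
\begin{proof}
Use the exact sequence $0\to\mo(k-|w|)\to\cI_p((p+1)d-|w|+k)\to\cP_p(k)\to0$. For $0\le k<|w|$ its first term has no cohomology in degrees $\le3$.
\end{proof}

This covers all cyclic covers of $\PP_3$ in \cite[Sect.~5]{Ra}, now with an arbitrary reduced branch surface.

Next let $Y\subset\PP_N$ be a local complete intersection with rational singularities and normal bundle $N_Y$. Then $\cP_0=\omega_Y$, and by Lemma~\ref{incl} the sheaf $\cA:=\cP_1/\cP_0$ lies in $\omega_{Y_1}/\omega_Y=\omega_Y\otimes N_Y$.

At a hypersurface singularity choose coordinates $(z,u)$ with $Y=\{f(z)=u=0\}$. Passing to the larger ambient space adds $\sum_jF_0\,\partial_{u_j}$ to $F_1$. So at such a point $\cA$ is the kernel of
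\begin{equation}\label{tone}
\omega_Y\otimes N_Y\longrightarrow\omega_Y\otimes(T^1_Y/\cI_1T^1_Y),
\end{equation}
where $T^1_Y$ is the Tjurina algebra. At a node this is a single condition.

\begin{cor}\label{lci}
For a local complete intersection threefold $Y\subset\PP_N$ with rational singularities,
\begin{align*}
h^{1,1}(\tY)&=1+\mu_\pi+h^1(\cA),\\
h^{1,2}(\tY)&=h^0(\cA)+h^0(\omega_Y)-(N+1)h^0(\omega_Y(1))+h^1(\mo_Y)+\gamma_\pi .
\end{align*}
\end{cor}
\begin{proof}
By the injectivity in Thm~\ref{ih}, we have $h^q(\cA)=h^q(\cP_1)-h^q(\cP_0)$ for all $q$. Apply Thm~\ref{main}.
\end{proof}

In particular, we get a defect formula for all nodal complete intersections, without the smoothness assumption of \cite{C2}.

\section{Hypersurfaces in fourfolds}\label{sec:four}

Let $X$ be a projective fourfold and let $Y\subset\reg(X)$ be an irreducible hypersurface with local equation $f$. We assume that $Y$ has rational singularities away from a finite set. This includes all isolated singularities and all canonical ones. Let $\cJ$ be the ideal generated by $f$ and its partial derivatives. We put
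$$\cT=T_X\otimes\omega_Y,\qquad\cN=\mo_Y(K_X+2Y),\qquad\cB=(\cI_1+\cJ)\cN,$$
$$\ell=\operatorname{length}(\mo_X/\cI_0),\qquad\lambda=\chi(\mo_X(K_X+2Y)\otimes\mo_X/\cI_1).$$
The map $\cT\to\cN$, $\xi\otimes\alpha\mapsto\alpha\,\xi(f)/f$, has the image $\cJ\cN\subset\cB$. It induces maps $\kappa_j:H^j(\cT)\to H^j(\cB)$. The complex $\cT\to\cN$ is the one used in \cite{CR} on a resolution. Quotients of $T^1_Y$ such as $\cN/\cB$ play a related role for Calabi--Yau threefolds in \cite{NS}.

\begin{thm}\label{four}
For every resolution $\pi:\tY\to Y$ we have $h^{0,b}(\tY)=h^{3-b}(\cI_0\omega_Y)$ and
\begin{align*}
h^{1,1}(\tY)&=h^1(\Omega^1_X|_Y)+\mu_\pi+h^1(\cB)-\rk\kappa_1-\rk\kappa_2,\\
h^{1,2}(\tY)&=h^{1,1}(\tY)-\mu_\pi+h^{0,2}(\tY)-h^{0,1}(\tY)+\chi(\Omega^1_Y)-\lambda+5\ell+\gamma_\pi .
\end{align*}
\end{thm}
\begin{proof}
Let $F_p$ be as in \eqref{ideals}. The first claim is (S2) for $p=0$, combined with Lemma~\ref{compare}.b.

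Consider the complexes $\cG=[T_X\otimes F_0\to F_1/F_0]$ and $\cG'=[\cT\to\cB]$, placed in degrees $0$ and $1$. By (S2), $\mathbb H^j(\cG)=IH^{2,j}(Y)$. Taking leading polar parts gives a morphism $\cG\to\cG'$. Where $\cI_0$ is trivial we have $\cJ\subset\cI_1$, and this morphism is an isomorphism. It is also surjective on $\mathcal H^1$, since $\mathcal H^1(\cG')=\cB/\cJ\cN$. Hence its cone has cohomology sheaves only in degrees $\le0$, and they have finite support. It follows that
\begin{equation}\label{gprime}
\mathbb H^j(\cG')\cong IH^{2,j}(Y)\quad\text{for }j\ge2 .
\end{equation}
We get the exact sequence
$$H^1(\cT)\xrightarrow{\kappa_1}H^1(\cB)\to IH^{2,2}(Y)\to H^2(\cT)\xrightarrow{\kappa_2}H^2(\cB).$$
Serre duality on $Y$ gives $h^2(\cT)=h^1(\Omega^1_X|_Y)$. Since $Ih^{2,2}=Ih^{1,1}$, the formula for $h^{1,1}(\tY)$ follows from Lemma~\ref{compare}.a.

By Serre duality and the conormal sequence, $\chi(\cT)-\chi(\cN)=-\chi(\Omega^1_Y)$. Thus
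$$\chi(\cG)=(\chi(\cT)-4\ell)-(\chi(\cN)-\lambda+\ell)=-\chi(\Omega^1_Y)+\lambda-5\ell .$$
On the other hand, $\chi(\cG)=Ih^{0,2}-Ih^{1,2}+Ih^{1,1}-Ih^{0,1}$. Lemma~\ref{compare} completes the proof.
\end{proof}

\begin{cor}\label{isolated}
Let $X$ be normal and Cohen--Macaulay, and assume {\rm[A1]}, {\rm[A2]}, {\rm[A3]}. Let $Y$ have arbitrary isolated singularities, and let $\delta$ be the dimension of the cokernel of $H^0(\mo_X(K_X+2Y))\to\cN/\cB$. Then
\begin{align*}
h^{1,1}(\tY)={}&h^1(\OOm^1_X)+\mu_\pi+\delta+h^3(\mo_X(-2Y)),\\
h^{1,2}(\tY)={}&h^0(\mo_X(K_X+2Y))-h^0(\mo_X(K_X+Y))+h^4(\OOm^1_X)-h^3(\OOm^1_X)-h^4(\OOm^1_X(-Y))\\
&-\lambda+\delta+5\ell+h^{0,2}(\tY)+\gamma_\pi .
\end{align*}
\end{cor}
\begin{proof}
By [A1] and Serre duality, $H^2(\cN)=H^3(\cN)=0$ and $h^1(\cN)=h^3(\mo_X(-2Y))$. Moreover, $H^0(\mo_X(K_X+2Y))\to H^0(\cN)$ is onto, with kernel $H^0(\mo_X(K_X+Y))$. Since $\cN/\cB$ has finite length, we get $h^1(\cB)=\delta+h^1(\cN)$ and $H^2(\cB)=H^3(\cB)=0$.

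By [A2] and [A3],
$$h^1(\Omega^1_X|_Y)=h^1(\OOm^1_X),\quad h^2(\Omega^1_X|_Y)=0,\quad h^3(\Omega^1_X|_Y)=h^3(\OOm^1_X)+h^4(\OOm^1_X(-Y))-h^4(\OOm^1_X).$$
In particular $H^1(\cT)=0$, so $\kappa_1=\kappa_2=0$. From \eqref{gprime} we get $h^{0,1}(\tY)=h^3(\cT)=h^0(\Omega^1_X|_Y)$. Now substitute $\chi(\Omega^1_Y)=\chi(\Omega^1_X|_Y)+\chi(\cN)$ in Thm~\ref{four}.
\end{proof}

\begin{remark}
For the big resolution of A-D-E points this is \cite[Thm~4.1]{Ra}. In that case $\ell=0$ and $h^{0,2}(\tY)=h^2(\mo_X)$. Also $\gamma_\pi=0$, because the exceptional surfaces are rational. Blowing up an A point creates one divisor, and blowing up a D or E point creates two. So A$_m$, D$_m$, E$_6$, E$_7$, E$_8$ contribute $\lceil m/2\rceil$, $3\lfloor m/2\rfloor-1$, $5$, $10$, $12$ to $\mu_\pi$. By Remark~\ref{ade}, the invariants $\mu_Y$ and $\delta_Y$ of \cite{Ra} then satisfy $2\mu_Y=\mu_\pi+\lambda$ and $\delta_Y=\delta+\mu_Y-\lambda$.
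\end{remark}

For an ample $Y$ a single map measures the effect of the failure of Bott vanishing. We use the isomorphism $\cT\cong\OOm^3_X(Y)|_Y$, and let $\kappa:H^1(\OOm^3_X(Y))\to H^1(\cB)$ be the restriction to $Y$ followed by $\kappa_1$.

\begin{cor}\label{ample}
If $X$ has quotient singularities and $Y$ is ample, then
$$h^{1,1}(\tY)=h^{1,1}(X)+\mu_\pi+h^1(\cB)-\rk\kappa .$$
In particular, the classical formula $h^{1,1}(\tY)=h^{1,1}(X)+\mu_\pi+h^1(\cB)$ holds iff $\kappa=0$. By Bott vanishing, this is the case for simplicial toric $X$.
\end{cor}
\begin{proof}
On $X$ the Hodge decomposition, the hard Lefschetz theorem and Nakano vanishing hold for the sheaves $\OOm_X^p$ (see \cite[Sect.~2.5 and 7.3]{PS}). Consider the exact sequence
$$0\to\OOm^3_X\to\OOm^3_X(Y)\to\cT\to0$$
and the map $\OOm^2_X\to\cT$, $\beta\mapsto(df/f\wedge\beta)|_Y$. The composition of the latter with $\cT\to\cB$ is zero. The induced map $H^j(\OOm_X^2)\to H^j(\cT)\to H^{j+1}(\OOm^3_X)$ is a non-zero multiple of the product with $c_1(Y)$, so it is onto for $j=1,2$.

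For these $j$ the images of $H^j(\OOm_X^2)$ and $H^j(\OOm^3_X(Y))$ therefore span $H^j(\cT)$, and $\kappa_j$ kills the first image. This gives $\rk\kappa_1=\rk\kappa$. Since $H^2(\OOm^3_X(Y))=0$, we also get $\kappa_2=0$ and $h^2(\cT)=h^{3,3}(X)=h^{1,1}(X)$. Apply Thm~\ref{four}.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{exmp}[A singular curve and positive defect]
Let $Y\subset\PP_4$ be given by $x_0g+x_1^2h=0$, where $g$ and $h$ are general forms of degrees $d-1$ and $d-2$, with $d\ge3$. By Bertini's theorem, $\sing(Y)$ is the smooth plane curve $\Gamma=\{x_0=x_1=g=0\}$. The local equation along $\Gamma$ is $z_1z_2+z_3^2$, except at the zeroes of $h$, where it is $z_1z_2+z_3^2z_4$.

At such a zero we apply Prop.~\ref{local}.b with the weights $(\frac12,\frac12,\frac13,\frac13)$. Here $J^\sat=(z_1,z_2,z_3)$ and $2-|v|=\frac13$, so $I_1=(z_1,z_2,z_3^2,z_3z_4)$. Thus $\cI_0$ is trivial, and $\cI_1$ is defined by the ideal $\mathfrak a=(x_0,g,x_1^2,x_1h)$.

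With $R=S/(x_0,x_1)$ we have the exact sequence
$$0\to(R/(g,h))(-1)\to S/\mathfrak a\to R/(g)\to0 .$$
It shows that $\mathfrak a$ is saturated. It also shows that $h^1(\cI_1(2d-5))=1$, because the complete intersection $\{g=h=0\}\subset\PP_2$ fails by exactly one to impose independent conditions in degree $2d-6$.

The blow-up of $\Gamma$ is a resolution with $\mu_\pi=1$ and $\gamma_\pi=g(\Gamma)=\binom{d-2}2$. Cor.~\ref{hyp} yields
$$h^{1,1}(\tY)=3,\qquad h^{1,2}(\tY)=\binom{2d-1}4-5\binom d4-(d-1)(3d-7)+(d-2)(d-3).$$
For $d=5$ we obtain a Calabi--Yau manifold with Hodge numbers $(3,75)$.
\end{exmp}

\begin{exmp}[A non-rational point]
Let $Y\subset\PP_4$ be the cone over a smooth surface $B=\{f=0\}$ of degree $d\ge4$. By Prop.~\ref{local}.a, the ideal $I_0$ at the vertex is spanned by the forms of degree $\ge d-3$. The ideal $I_1$ is spanned by the forms of degree $\ge2d-3$ and the forms $af_i-f\,\partial a/\partial z_i$ with $\deg a=d-3$.

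Hence $\delta_0^1=h^{2,0}(B)$, and $\delta_1^1$ is the codimension of $I_1$ in degree $2d-4$. By \cite{Gr} this codimension is $h^{2,0}(B)+h^{1,1}(B)-1$. For the blow-up of the vertex, Thm~\ref{main} gives $h^{1,1}(\tY)=h^{1,1}(B)+1$, as expected for a $\PP_1$-bundle over $B$. So the term $\delta_0^1$ cannot be omitted.
\end{exmp}

\begin{exmp}[Failure of the classical formula]
Let $X\subset\PP_5$ be the smooth quadric $Q_1=0$, and let $Y\subset X$ be cut out by $Q_2$, where
$$Q_1=x_0x_1+x_2x_3+x_4^2+x_5^2,\qquad Q_2=x_1^2+x_2x_3+x_3^2+2x_4^2+3x_5^2 .$$
The singular members of the pencil are $Q_2-tQ_1$ for $t=0,1,2,3$. Only the vertices for $t=0,1$ lie on $Y$, and they are nodes of $Y$. Since $K_X+2Y\sim0$, we have $h^1(\cB)=1$. The classical formula would give $h^{1,1}=4$ for the big resolution.

We apply Cor.~\ref{lci} instead. Here $\omega_Y\otimes N_Y=\mo_Y^2$, and the conditions \eqref{tone} on $(u_1,u_2)\in H^0(\mo_Y^2)$ read $u_2=0$ and $u_2-u_1=0$. They are independent, so $h^1(\cA)=0$ and $h^{1,1}(\tY)=3$. Thus $\rk\kappa=1$. Without Bott vanishing, the system $|K_X+2Y|$ alone does not compute the Hodge numbers even for nodes, whereas the larger system used in Thm~\ref{main} does.
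\end{exmp}

\end{document}
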